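\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically perfect codes with feedback and Ulam's game with many lies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the size of the largest $q$-ary code of length $n$ that corrects $e$ errors with noiseless feedback, up to a factor $1+o(1)$, for every sufficiently large $q$ and all $n,e$ with $n-2e\to\infty$. The answer is the upper bound given by Berlekamp's volume and translation arguments. Results of this precision were known for a fixed number of errors, whereas for a linear number of errors the known results concern the exponential rate. Over every alphabet, including the binary one, we obtain the same conclusion when $e/n$ is below a positive constant.

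As consequences, we
\begin{itemize}
    \item determine exactly how many yes--no questions are needed in Ulam's game with $2^k$ objects and up to $ck$ lies, for large $k$, extending a theorem of Spencer on a fixed number of lies; and
    \item solve the game over large alphabets to within one question, for any number of lies and any large number of objects.
\end{itemize}
\end{abstract}

\section{Introduction}

The Hamming bound says that a $q$-ary code of length $n$ correcting $e$ errors has at most $q^n/\vol_q(n,e)$ codewords, where $\vol_q(n,e)$ is the volume of a Hamming ball of radius $e$. When $e$ is linear in $n$, balls cannot be packed nearly this well, and all codes are exponentially smaller. The situation changes if the sender sees each received symbol before choosing the next one. The Hamming bound remains valid with such \emph{feedback}, but now the balls may bend to avoid each other.

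It is customary to describe codes with feedback as a game, which goes back to R\'enyi~\cite{Ren}, Berlekamp~\cite{Ber} and Ulam~\cite{Ula}. Carole picks one of $M$ objects. Paul asks $n$ questions one after another, each with $q$ possible answers, and Carole may lie at most $e$ times. Let $F_q(n,e)$ be the largest $M$ for which Paul can always identify the object.

The natural strategy is to share the total volume of the remaining candidates equally among the $q$ answers. This is not always possible. For instance, suppose that four yes--no questions remain, three candidates have one lie left, and a fourth has none. The total volume is $3\cdot5+1=2^4$, yet every question has an answer that leaves volume at least $9>2^3$. For fixed $e$, Spencer~\cite{Spe} showed that such rounding errors can be repaired using the many candidates with no lies left. When $e$ is linear in $n$, these candidates carry only an exponentially small share of the volume. Moreover, Carole can favour one candidate until it holds most of the volume, and even a constant fraction wasted in the last few rounds would spoil an asymptotic formula.

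\subsection{The size of optimal codes with feedback}

Besides the Hamming bound, there is a second obstruction. Two candidates that both have a lie left will survive two more questions, so $F_q(n,e)\le F_q(n-2,e-1)$. This is the $q$-ary form of Berlekamp's translation bound, see~\cite{Ber,Aig,ADL}. For $n>2e$, the two bounds together give
\begin{equation}\label{eq:upper}
F_q(n,e)\le B_q(n,e):=\min_{0\le k\le e}\ \frac{q^{n-2k}}{\vol_q(n-2k,e-k)}.
\end{equation}
Our main result is that, over large alphabets, nothing else matters asymptotically.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ such that for every fixed $q\ge q_0$,
\[
F_q(n,e)=(1-o(1))\,B_q(n,e)\qquad\text{as } n-2e\to\infty,
\]
uniformly in $e$.
\end{theorem}

Since $B_q(n,e)\le q^{n-2e}$, the theorem applies whenever the bound tends to infinity. In the range of the Hamming bound we prove more, and part of this holds over every alphabet.

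\begin{theorem}\label{thm:exact}
For every $q\ge2$ there exist $c_q>0$ and $n_q$ such that the following holds for all $n\ge n_q$. Suppose that
\begin{itemize}
    \item[\rm (i)] $e\le c_qn$; or
    \item[\rm (ii)] $q\ge q_0$ and $e\le n/q-\sqrt n$.
\end{itemize}
Then every multiple $M$ of $q^{\lceil n/2\rceil}$ with $M\cdot\vol_q(n,e)\le q^n$ satisfies $M\le F_q(n,e)$.
\end{theorem}

We take $c_q$ small and $q_0$ large enough that $\vol_q(n,e)\le q^{n/3}$ in both cases. Thus the balls of an optimal code fill all but an exponentially small fraction of the space.

\begin{remark}
We have not tried to optimize the constants: our $q_0$ is very large and our $c_q$ is very small. For $q<q_0$ we prove nothing beyond the range~(i). In particular, we do not obtain the asymptotics of $F_2(n,e)$ for all $e$.
\end{remark}

\medskip

\noindent\textbf{Notations.} Throughout, $w=q-1$ and
\[
\vol_q(n,r)=\sum_{0\le i\le r}\binom ni w^i,
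\]
which is zero for $r<0$. We write $h_q$ for the $q$-ary entropy function, $\Bin(n,p)$ for a binomial random variable, and $\one[\cdot]$ for an indicator. In asymptotic statements $q$ is fixed.

\section{Applications}\label{sec:applications}

\subsection{Ulam's problem}

Ulam~\cite{Ula} asked for the least number of yes--no questions that identify a number up to one million if one or two lies are allowed. The binary game was solved for one, two and three lies by Pelc~\cite{Pel87}, Guzicki~\cite{Guz} and Deppe~\cite{Dep} respectively, and the $q$-ary game with one lie by Aigner~\cite{Aig}. See~\cite{Pel02} for a survey.

For every fixed $e$, Spencer~\cite{Spe} proved that $F_2(n,e)$ is within $O_e(1)$ of the Hamming bound. In particular, this bound gives the exact number of questions for $2^k$ objects once $k$ is large in terms of $e$. Dumitriu and Spencer~\cite{DS} found the asymptotics for fixed $e$ over any alphabet, and Ellis and Nyman~\cite{EN} treated still more general channels. The latter paper raises the case in which the number of lies tends to infinity. We obtain the exact answer for a linear number of lies.

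\begin{corollary}\label{cor:powers}
Under the assumptions of \cref{thm:exact}, Paul can identify one of $q^k$ objects with $n$ questions and $e$ lies if and only if $\vol_q(n,e)\le q^{n-k}$. In particular, for $k\ge n_2$ and $e\le c_2k$, the least number of yes--no questions for $2^k$ objects and $e$ lies is
\[
\min\Big\{n\colon \sum_{i\le e}\binom ni\le 2^{n-k}\Big\}.
\]
\end{corollary}

Over large alphabets, we can drop every restriction on the number of lies at the cost of one question.

\begin{corollary}\label{cor:one}
Let $q\ge q_0$, let $M$ be sufficiently large in terms of $q$ alone, and let $e\ge0$ be arbitrary. Let $N$ be the least $n>2e$ with $B_q(n,e)\ge M$. Then the least number of questions for $M$ objects and $e$ lies is $N$ or $N+1$.
\end{corollary}

\subsection{A constant fraction of errors}

Let $e=\tau n$. For $q=2$, the rate $\lim\frac1n\log_q F_q(n,e)$ was determined by Berlekamp~\cite{Ber} and Zigangirov~\cite{Zig}. For $q\ge3$, Ahlswede, Deppe and Lebedev~\cite{ADL} introduced the \emph{rubber method}, which gives
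\begin{equation}\label{eq:rubber}
F_q(n,e)\ge(q-1)^{n-2e}.
\end{equation}
This has the same rate as~\eqref{eq:upper} when $\tau\ge1/q$. For $\tau<1/q$, variants of the method reach the Hamming rate $1-h_q(\tau)$ at a sequence of values of $\tau$, see~\cite{ADL,DLM}. Ruzomberka, Jang, Love and Poor~\cite{RJLP}, who record the range $\tau<1/q$ as an open problem, showed that this rate is achievable for all $\tau$ below a threshold depending on $q$.

These results identify $F_q(n,e)$ only up to a factor that is unbounded in $n$. For large $q$, \cref{thm:main} gives an asymptotic formula on both sides of $1/q$.

\begin{corollary}\label{cor:formula}
Let $q\ge q_0$ and $n-2e\to\infty$. Then
\[
F_q(n,e)=(1+o(1))\cdot
\begin{cases}
\dfrac{q^n}{\vol_q(n,e)} & \text{if } e\le n/q,\\[3mm]
\sqrt{\dfrac{2\pi q(q-2)(n-2e)}{(q-1)^3}}\;(q-1)^{n-2e} & \text{if } e\ge n/q.
\end{cases}
\]
\end{corollary}

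Thus optimal codes are asymptotically perfect all the way up to $\tau=1/q$. Beyond that point they exceed~\eqref{eq:rubber} by a factor of order $\sqrt{n-2e}$.

\medskip

\noindent\textbf{Organization.} \cref{sec:tools} sets up the game and some basic tools. In \cref{sec:small} we prove \cref{thm:exact}(i), which shows the main mechanism in a simple form: as Carole favours a few candidates, Paul steers the others away from them, and convexity shows that he can afford to do so. For large alphabets we need a family of winning states that waste no volume, which is built in \cref{sec:extremal}, and a strategy for reaching this family, which is given in \cref{sec:tracking}. The remaining results are proved in \cref{sec:large}.

\section{Game theoretic tools}\label{sec:tools}

We use Spencer's formulation with chips~\cite{Spe}. A \emph{state} is a finite set of chips, each with an integer \emph{level}, the number of lies it has left. A question is a partition of the chips into classes $0,\ldots,q-1$. When Carole answers $a$, every chip outside class $a$ drops one level. A state is \emph{$m$-winning} if Paul can ensure that after $m$ rounds at most one chip has non-negative level. The game starts with $M$ chips of level $e$. Chips of negative level do not affect the outcome, but it will be convenient to keep them.

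We describe a state by the numbers $X_j$ of chips of level at least $j$. For any sequence $Z$, put
\[
\overline Z_j=\frac{Z_j+wZ_{j+1}}q.
\]
If $Y^a$ is the state after answer $a$, then $Y^a_j$ equals $X_{j+1}$ plus the number of chips of level $j$ in class $a$. Hence integer sequences $Y^0,\ldots,Y^{q-1}$ are the outcomes of some question if and only if
\begin{equation}\label{eq:question}
Y^a_j\ge X_{j+1}\quad\text{and}\quad \sum_bY^b_j=q\overline X_j\qquad\text{for all } a,j.
\end{equation}
Note that $Y^a_j$ depends only on how level $j$ is split, so the levels can be treated separately. If level $j$ is split as \emph{evenly} as possible, then $Y^a_j\le\lceil\overline X_j\rceil$ for all $a$. Uneven splits are provided by the next lemma.

\begin{lemma}\label{lem:split}
Suppose $X_j\le Z_j$ and $X_{j+1}\le Z_{j+1}$. Let $u_0,\ldots,u_{q-1}\ge Z_{j+1}$ be real numbers with average at least $\overline Z_j$. Then level $j$ can be split so that $Y^a_j\le u_a+1$ for all $a$.
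\end{lemma}

\begin{proof}
The integers $\lceil u_a\rceil-X_{j+1}$ are non-negative and have sum at least $X_j-X_{j+1}$. Put at most $\lceil u_a\rceil-X_{j+1}$ chips of level $j$ in class $a$.
\end{proof}

If $X_j\le X'_j$ for all $j\ge0$ and the state $X'$ is $m$-winning, then so is $X$, since the chips of $X$ of non-negative level can follow distinct chips of $X'$ of at least the same level. The \emph{volume} of $X$ with $m$ rounds left is
\[
V_m(X)=\sum_{j\ge0}X_j\binom mjw^j.
\]
For a state this is the sum of $\vol_q(m,\ell)$ over the levels $\ell$ of its chips. Pascal's rule gives $V_{m-1}(\overline X)=V_m(X)/q$.

Let $X^-$ be obtained from $X$ by deleting the chips of level $0$. We call $X$ \emph{nearly $m$-winning} if $X^-$ is $m$-winning. The following lemma is a form of Spencer's use of such chips to balance questions.

\begin{lemma}\label{lem:pennies}
\leavevmode
\begin{itemize}
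\item[\rm (a)] If $X$ is nearly $m$-winning and $V_m(X)\le q^m$, then $X$ is $m$-winning.
\item[\rm (b)] Suppose Paul has a question at $X$ such that each outcome $Y$ is either $m$-winning, or nearly $m$-winning with
\begin{equation}\label{eq:room}
X_1+\sum_{j\ge1}Y_j\binom mjw^j\le q^m.
\end{equation}
Then $X$ is nearly $(m+1)$-winning.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a winning strategy for $X^-$. A chip of level $\ell$ survives for exactly $\vol_q(m,\ell)$ strings of answers. So there are at least $q^m-V_m(X^-)\ge X_0-X_1$ strings for which no chip survives. Assign distinct such strings to the chips of level $0$, and in round $i$ put each of these chips in the class named by the $i$-th letter of its string. It then survives only for its own string.

(b) Ask the same question at $X^-$. The outcome $Y'$ that corresponds to $Y$ has $Y'_0=X_1\le Y_0$ and $Y'_j=Y_j$ for $j\ge1$. It is $m$-winning, by comparison with $Y$ in the first case and by (a) in the second.
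\end{proof}

As in~\cite{SW,CE}, we compare the game with a fractional one in which all splits are exactly even. With $m$ rounds left, its state is the \emph{balanced profile}
\[
P_j(m)=Mq^{m-n}\vol_q(n-m,e-j),\qquad j\in\Z.
\]
We have $P(m-1)=\overline{P(m)}$ and $V_m(P(m))=\mu q^m$, where
\[
\mu=M\vol_q(n,e)/q^n.
\]
From now on $\mu\le1$, and $M$ is a multiple of $q^{\lceil n/2\rceil}$. Paul splits every level exactly evenly in the first $\lceil n/2\rceil$ rounds and arrives at the state $P(m_0)$, where $m_0=\lfloor n/2\rfloor$.

The profile is steep because Hamming balls grow exponentially. Indeed, comparing the sums term by term,
\begin{equation}\label{eq:growth}
\vol_q(t,r-1)\le\frac{r}{(t-r+1)w}\,\vol_q(t,r)\qquad\text{for }0\le r\le t.
\end{equation}
Steepness leaves some room in~\eqref{eq:room}.

\begin{lemma}\label{lem:room}
Suppose $P_{j+1}(m)\le\rho P_j(m)$ for all $j\ge0$ and $m\le m_0$, where $q\rho\le1/2$. Then for $m<m_0$,
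\[
P_1(m+1)+\sum_{j\ge1}P_j(m)\binom mjw^j\le q^m\Big(1-\tfrac12(1+\rho w)^{-m}\Big).
\]
\end{lemma}

\begin{proof}
We have $P_1(m+1)\le\rho P_0(m+1)\le q\rho P_0(m)$, so the left side is at most $\mu q^m-P_0(m)/2$. Also $\mu q^m=V_m(P(m))\le P_0(m)(1+\rho w)^m$. The lemma follows as $\mu\le1$.
\end{proof}

\section{A small fraction of errors}\label{sec:small}

\begin{proof}[Proof of \cref{thm:exact}(i)]
Let $\beta=5/4$ and $\gamma=(2q)^{20}$, and define $\alpha\in(0,1/20)$ by $\gamma^\alpha=9/8$. Put
\[
S(m)=\prod_{l>m}\big(1+3l\cdot0.9^l\big)\qquad\text{and}\qquad E_j(m)=m+40-20j.
\]
Let $m_1$ be a large constant, so that in particular $S(m)\le1+0.95^m$ for $m\ge m_1$. Choose $c_q<\alpha/3$ such that $\rho=3c_q$ is at most $\min\{q^{-1/\alpha},q^{-m_1},1/(100q)\}$, and let $n$ be large. By~\eqref{eq:growth}, $P_{j+1}(m)\le\rho P_j(m)$ for $j\ge0$ and $m\le m_0$. As $P_0(m)\le q^m$, it follows that
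\begin{equation}\label{eq:sparse}
P_1(m_1)\le1\qquad\text{and}\qquad P_j(m)\le1\quad\text{for } j\ge\alpha m.
\end{equation}

At a position with $m$ rounds left, call a chip \emph{high} if its level is at least $\alpha m$, and set
\[
\Phi=\beta^{-m}\sum_{\text{high chips}}\gamma^{\text{level}},\qquad s=\frac{S(m)}{1+\Phi}.
\]
Starting from $P(m_0)$, Paul plays until $m=m_1$ or $\Phi\ge q^m$. Before he stops, all levels are below $m/20$. So at every position he reaches, all levels are below $(m+1)/20\le m/10$.

\begin{claim}\label{cl:small}
Paul can play so that every position he reaches satisfies
\[
X_j\le sP_j(m)+E_j(m)\qquad\text{for }0\le j\le m/20+2.
\]
\end{claim}

\begin{poc}
Initially there are no high chips, so $s\ge1$ and the bound holds. Consider a position at which the bound holds and Paul does not stop. He splits the levels $j\ge\alpha m$ evenly. For each answer $a$, let $\Phi_a$ be $\beta^{1-m}$ times the sum of $\gamma^{\text{new level}}$ over the chips that are high now, and let $s_a=S(m)/(1+\Phi_a)$. Each chip keeps its level for exactly one answer, so the average of the $\Phi_a$ is $\beta(1+w/\gamma)\Phi/q\le\Phi$. By convexity, the average of the $s_a$ is at least $s$. Moreover $\Phi_a\le\beta\Phi$, so $s_a\ge s/\beta$.

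We show that Paul can achieve
\begin{equation}\label{eq:small-child}
Y^a_j\le s_aP_j(m-1)+E_j(m-1)\qquad\text{for }0\le j\le (m-1)/20+2.
\end{equation}
Write $E=E(m)$, and note that $E_{j+1}\le\overline E_j\le E_j(m-1)-9$. For $j\ge m/20$ we have $Y^a_j=0$. For $\alpha m\le j<m/20$, the even split and~\eqref{eq:sparse} give $Y^a_j\le2+\overline E_j+1\le E_j(m-1)$. For $0\le j<\alpha m$, apply \cref{lem:split} with $Z=sP(m)+E$ and $u_a=s_aP_j(m-1)+\overline E_j$. The average of the $u_a$ is at least $\overline Z_j$, and $u_a\ge Z_{j+1}$ because
\[
s_aP_j(m-1)\ge\frac{s}{\beta q}P_j(m)\ge\frac{s}{\beta q\rho}P_{j+1}(m)\ge sP_{j+1}(m).
\]
This proves~\eqref{eq:small-child}.

By~\eqref{eq:sparse} and~\eqref{eq:small-child}, at most $2m$ chips are high after the round. Those that were not high before have level below $\alpha m$, so they contribute at most $2m\gamma^{\alpha m}\beta^{1-m}\le3m\cdot0.9^m$ to the new value of $\Phi$. Since $S(m-1)=S(m)(1+3m\cdot0.9^m)$, the new value of $s$ is at least $s_a$, as required.
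\end{poc}

When Paul stops, $sP_1(m)\le2$, by~\eqref{eq:sparse} if $m=m_1$ and by $P_1(m)\le q^m$ if $\Phi\ge q^m$. So $X^-$ has at most $2m$ chips of non-negative level, all of level at most $m/10$. By the Gilbert--Varshamov bound, there are $2m$ binary words of length $m$ at pairwise distance more than $m/5$. Assign distinct words to these chips, and let the $i$-th question sort them by their $i$-th letters. No two chips can both survive, so every stopping position is nearly winning.

Now let $Y$, with $m$ rounds left, be an outcome of Paul's question at $X$. By Hoeffding's inequality,
\[
\vol_q(m,m/10)=q^m\,\PP\big(\Bin(m,w/q)\le m/10\big)\le q^m\exp(-0.32m).
\]
So by Claim~\ref{cl:small} and \cref{lem:room}, the left side of~\eqref{eq:room} is at most
\[
q^m\Big((1+0.95^m)\big(1-\tfrac12\cdot1.01^{-m}\big)+2m\exp(-0.32m)\Big)\le q^m.
\]
Working backwards with \cref{lem:pennies}(b), we see that $P(m_0)$ is nearly $m_0$-winning. By \cref{lem:pennies}(a), it is $m_0$-winning.
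\end{proof}

\section{Nearly extremal states}\label{sec:extremal}

For the rest of the paper we put $K=w^{1/40}$ and take $q_0$ so large that $K\ge1000$.

Let $m\ge0$ and $0\le g\le m+1$, with $m+g$ odd. Write $L=(m-1+g)/2$ and $R=(m-1-g)/2$, and define
\[
W^{m,g}_j=\one[j\le L]+w^{m-2j}\,\one[j\le R],\qquad j\in\Z.
\]
In this state one chip has level $L$ and is $g$ levels ahead of all others. These states are $q$-ary analogues of those in Berlekamp's tables~\cite{Ber}, and the powers of $w$ are the message counts~\eqref{eq:rubber} of the rubber method. When $R\ge0$, a direct check gives
\begin{align}
q\overline{W^{m,0}}&=qW^{m-1,1},\label{eq:W0}\\
q\overline{W^{m,1}}&=qW^{m-1,0}+U,\qquad\text{where }U_j=\one[j=L]-w\one[j=L-1],\label{eq:W1}\\
q\overline{W^{m,g}}&=W^{m-1,g+1}+wW^{m-1,g-1}\qquad\text{for }g\ge1.\label{eq:Wg}
\end{align}

We will need states that exceed $W^{m,g}$ on some levels. To describe them, we use as coordinates the volumes of all translates,
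\[
V_{m,k}(D)=\sum_{j\ge k}D_j\binom{m-2k}{j-k}w^{j-k},\qquad 0\le k\le m/2.
\]
As before, $V_{m-1,k}(q\overline D)=V_{m,k}(D)$ for $2k\le m-1$. For $h\le m/2$, the map $(D_j)_{0\le j\le h}\mapsto(V_{m,k}(D))_{0\le k\le h}$ is triangular with unit diagonal. It is therefore a bijection on integer vectors, and we can round in these coordinates without violating any of the volume constraints.

\begin{lemma}\label{lem:extremal}
Let $h=L$ if $g=1$, and $h=R$ otherwise. Let $(D_j)_{j\ge0}$ be an integer sequence that vanishes for $j>h$ and satisfies
\begin{equation}\label{eq:admissible}
0\le-V_{m,k}(D)\le\big\lceil(w/40)^{m-2k}\big\rceil\qquad\text{for }0\le k\le h.
\end{equation}
Then $(W^{m,g}_j+D_j)_{j\ge0}$ is an $m$-winning state. In particular, $W^{m,g}$ is $m$-winning.
\end{lemma}

\begin{proof}
If $g=1$, then $L=m/2$ and~\eqref{eq:admissible} gives $D_L\in\{0,-1\}$. On the lower levels, $D$ is small compared with $W^{m,g}$.

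\begin{claim}\label{cl:inverse}
If $j\ge0$ and $N=m-2j\ge1$, then $|D_j|\le w^N/10$.
\end{claim}

\begin{poc}
Write $x^N+x^{-N}=\sum_{i\le N/2}c_i(x+x^{-1})^{N-2i}$. The recurrence
\[
x^{N+1}+x^{-N-1}=(x+x^{-1})(x^N+x^{-N})-(x^{N-1}+x^{1-N})
\]
shows that $\sum_i|c_i|\le2^N$. Comparing coefficients of $x^{N-2l}$ gives $\sum_ic_i\binom{N-2i}{l-i}=\one[l=0]$ for $0\le l\le N/2$. Therefore $D_j=\sum_ic_iw^iV_{m,j+i}(D)$. Since $w\ge40^2$, we get
\[
|D_j|\le2^N\max_{i\le N/2}2w^i(w/40)^{N-2i}\le2(w/20)^N\le w^N/10.\qedhere
\]
\end{poc}

Let $X=W^{m,g}+D$. We use induction on $m$. If $R=-1$, then $X$ consists of at most one chip. So assume $R\ge0$, and choose $g_0,\ldots,g_{q-1}$ as follows.
\begin{itemize}
\item[(a)] If $g=0$, let $g_a=1$ for all $a$.
\item[(b)] If $g=1$ and $D_L=-1$, let $g_a=0$ for all $a$.
\item[(c)] Otherwise $g\ge1$ and $D$ vanishes for $j>R$. Let $g_0=g+1$, and $g_a=g-1$ for $a\ge1$.
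\end{itemize}
For $0\le k\le R$, write $-V_{m,k}(D)=\sigma^1_k+\cdots+\sigma^w_k$ with non-negative integers that are as equal as possible. Then $\sigma^a_k\le\lceil(w/40)^{m-1-2k}\rceil$. Let $D^0=0$. For $a\ge1$, let $D^a$ be the integer sequence supported on $[0,R]$ with $V_{m-1,k}(D^a)=-\sigma^a_k$ for $0\le k\le R$. Each $D^a$ satisfies the assumptions of the lemma for $(m-1,g_a)$, so $Y^a=W^{m-1,g_a}+D^a$ is an $(m-1)$-winning state. It remains to verify~\eqref{eq:question} for $j\ge0$. This also shows that $X$ is a state, as then $X_j-X_{j+1}=\sum_a(Y^a_j-X_{j+1})\ge0$.

By~\eqref{eq:W0}--\eqref{eq:Wg}, the sequence $q\overline X-\sum_aY^a$ equals $q\overline D-\sum_aD^a$, with $U$ added in case (b). In all cases it vanishes for $j>R$. It is annihilated by $V_{m-1,k}$ for $0\le k\le R$; in case (b) this uses $V_{m-1,k}(U)=0$, which holds since $\binom{2L-1-2k}{L-k}=\binom{2L-1-2k}{L-1-k}$. Hence it is zero.

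Finally, for $j<R$, Claim~\ref{cl:inverse} applied to $D$ and $D^a$ gives
\[
Y^a_j\ge1+0.9w^{m-1-2j}\ge1+1.1w^{m-2-2j}\ge X_{j+1}.
\]
For $j\ge R$, we have $X_{j+1}=0\le Y^a_j$ in cases (a) and (b). In case (c), $X_{j+1}=\one[j\le L-1]\le Y^a_j$, where for $j=R$ we use Claim~\ref{cl:inverse} once more.
\end{proof}

\section{Following the balanced profile}\label{sec:tracking}

In this section $e\le n/q$. We measure the balanced profile against the extremal states by
\[
\theta_j(m)=P_j(m)/w^{m-2j}.
\]
Let $j_*$ be either $0$ or $-\lfloor n/q\rfloor$; the second choice will be used after a translation of the levels. By~\eqref{eq:growth}, for $j\ge j_*$ and $m\le m_0$,
\begin{equation}\label{eq:steep}
P_{j+1}(m)\le\frac5{qw}P_j(m)\le\frac5w\overline{P(m)}_j.
\end{equation}

\subsection{The strategy}

\begin{lemma}\label{lem:tracking}
Let $40\le m_1\le m_0$. Suppose that for all $m_1\le m\le m_0$,
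\begin{itemize}
\item[\rm (C1)] $\theta_j(m)\le2^m$ for $j_*\le j\le m/8$;
\item[\rm (C2)] $\theta_j(m)\le1-K^{-m}$ for $m/16\le j\le m/8$, and also for all $j\le j_*$ if $j_*<0$.
\end{itemize}
Then, starting from $P(m_0)$, Paul can play and attach a parameter $g$ to each position, stopping when $m=m_1$ or $g\ge m/3$, so that every position he reaches satisfies
\begin{align}
X_j&\le W^{m,g}_j&&\text{for }j\ge m/8,\text{ and also for }j\le j_*\text{ if }j_*<0,\label{eq:dom}\\
X_j&\le\big(\theta_j(m)+K^{-m}\big)w^{m-2j}&&\text{for }j_*\le j\le m/8.\label{eq:close}
\end{align}
Moreover, if $g\ge m/3$, then $X_j\le W^{m,g}_j$ for all $j\ge j_*$.
\end{lemma}

\begin{proof}
For a position with parameters $(m,g)$, write $P=P(m)$ and set
\begin{gather*}
S=\prod_{l\ge m}\big(1+K^{8-2l}\big),\qquad \Phi=K^{8g-2m},\qquad s=\frac S{1+\Phi},\\
\psi_j=\min\{1,K^{8j-m}\},\qquad \lambda_j=s+(S-s)\psi_j,\qquad E_j=2w^{3m/4-j}.
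\end{gather*}
Paul maintains~\eqref{eq:dom} together with
\begin{equation}\label{eq:inv}
X_j\le Z_j:=\lambda_jP_j+E_j\qquad\text{for }j_*\le j\le m/4.
\end{equation}
The factor $s$ plays the same role as in \cref{sec:small}, and $\psi$ switches it off on the levels where~\eqref{eq:dom} has to be preserved.

We first note that~\eqref{eq:dom} and~\eqref{eq:inv} give the other conclusions. We have $S\le1+2K^{8-2m}$, and $E_j\le2K^{-5m}w^{m-2j}$ for $j\le m/8$. So~\eqref{eq:inv} and (C1) imply~\eqref{eq:close}. Together with (C2), this gives $X_j\le W^{m,g}_j$ for $m/16\le j\le m/8$, and for $j=j_*$ if $j_*<0$. If $g\ge m/3$ and $j_*\le j<m/16$, then $s\le2K^{-2m/3}$ and $\psi_j\le K^{-m/2}$, so that
\[
Z_j\le\big(4K^{-m/2}2^m+2K^{-5m}\big)w^{m-2j}\le W^{m,g}_j.
\]
Here we used that $R>m/8$, which holds because $g$ will change by one in each round.

At the start, choose $g\in\{0,1\}$ with $m_0+g$ odd. Then $s\ge1$, so~\eqref{eq:inv} holds, and~\eqref{eq:dom} follows from $e<m_0/8$ and (C2).

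Now consider a position with $m>m_1$ and $g<m/3$, so that $R>m/4+1$. The bound in~\eqref{eq:inv} also holds for $j=\lfloor m/4\rfloor+1$, where $X_j\le2w^{m-2j}\le E_j$. We use primes for the values of $P,S,\psi,E$ at $m-1$. If $g=0$, let $g_a=1$ for all answers $a$. If $g\ge1$, let $g_0=g+1$, and $g_a=g-1$ for $a\ge1$. Let $s_a$ and $\lambda^a$ be the values of $s$ and $\lambda$ at $(m-1,g_a)$. Then
\begin{equation}\label{eq:jensen}
\frac1q\sum_as_a\ge s\qquad\text{and}\qquad s_a\ge K^{-10}s\quad\text{for all }a.
\end{equation}
Indeed, if $g=0$, then every $s_a$ equals $S$. If $g\ge1$, then $\Phi$ is multiplied by $K^{10}$ for one answer and by $K^{-6}$ for the others. Its average does not increase, so~\eqref{eq:jensen} follows from convexity and $S'\ge S$. Note also that $\overline E_j=2E_j/q$, whence
\begin{equation}\label{eq:E}
E_{j+1}\le\overline E_j\le E'_j-1\qquad\text{for }j\le m/4.
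\end{equation}
Paul's question is as follows.

\smallskip
\emph{Levels $j\ge R$.} If $g=0$, there are at most $q$ such chips, all of level $R$, and he puts them in distinct classes. If $g\ge1$, he puts a highest such chip, if there is one, in class $0$. The others have level $R$ and number at most $w^{g+1}$, and he spreads them evenly over the classes $1,\ldots,w$. In both cases $Y^a_j\le W^{m-1,g_a}_j$ for $j\ge R$.

\smallskip
\emph{Levels $m/8\le j<R$, and levels $j<j_*$ if $j_*<0$.} He splits these evenly. By~\eqref{eq:dom} at $j$ and $j+1$, we get $Y^a_j\le1+w^{m-1-2j}=W^{m-1,g_a}_j$. For $m/8\le j\le m/4$, we also get $Y^a_j\le\overline Z_j+1\le SP'_j+E'_j\le\lambda^a_jP'_j+E'_j$, since $\lambda^a_j=S'$.

\smallskip
\emph{Levels $j_*\le j<m/8$.} He applies \cref{lem:split} with $u_a=\lambda^a_jP'_j+\overline E_j$. Let us check its assumptions. We have $\psi_{j+1}\le K^8\psi_j$ and $\psi'_j=K\psi_j$. So by~\eqref{eq:steep},
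\[
\overline{\psi P}_j\le\psi_j\big(1+5K^8/w\big)P'_j\le\psi'_jP'_j.
\]
By~\eqref{eq:jensen}, the average of $\lambda^a_j=(1-\psi'_j)s_a+\psi'_jS'$ is at least $s+(S-s)\psi'_j$. Hence the average of the $u_a$ is at least $sP'_j+(S-s)\overline{\psi P}_j+\overline E_j=\overline Z_j$. Furthermore $\lambda^a_j\ge K^{-10}\lambda_j\ge K^{-18}\lambda_{j+1}$ and $P'_j\ge K^{40}P_{j+1}/5$, so $u_a\ge Z_{j+1}$ by~\eqref{eq:E}. Thus $Y^a_j\le u_a+1\le\lambda^a_jP'_j+E'_j$.

\smallskip
Every outcome therefore satisfies~\eqref{eq:inv}. It also satisfies~\eqref{eq:dom}, except possibly at $j=(m-1)/8$ and at $j=j_*<0$. As we saw above, these two cases follow from~\eqref{eq:inv}.
\end{proof}

\subsection{Estimates for the profile}

Put $\eps=1-qe/n\in[0,1]$.

\begin{lemma}\label{lem:profile}
Let $40\le m\le m_0$ and $0\le j\le m$. Then
\begin{itemize}
\item[\rm (i)] $\theta_j(m)\le2^m$;
\item[\rm (ii)] $\theta_j(m)\le\mu\exp(-\eps)$ if $j\ge m/16$;
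\item[\rm (iii)] $\theta_j(m)\le\mu\exp\big(\eps(m-qj)/w+5m^2/n\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bm I$ be the distance from the center of a uniform random point in a Hamming ball of radius $e$ in dimension $n$. Using falling factorials,
\[
\theta_j(m)=\mu\,q^mw^{j-m}\,\E\,\pi(\bm I),\qquad\text{where }\ \pi(i)=\frac{\binom{n-m}{i-j}}{\binom ni}=\frac{(i)_j}{(n)_j}\cdot\frac{(n-i)_{m-j}}{(n-j)_{m-j}}.
\]
Here $\pi(i)=0$ for $i<j$, so let $j\le i\le e$. Then $\pi(i)\le(i/n)^j\le q^{-j}$, which gives (i). More precisely, $\pi(i)\le(i)_j(n-i)^{m-j}/(n-j)^m$, where
\[
(i)_j\le i^j\exp\Big(-\frac{qj(j-1)}{2n}\Big)\qquad\text{and}\qquad(n-j)^m\ge n^m\exp\Big(-\frac{2jm}n\Big).
\]
Let $\eps_i=1-qi/n\ge\eps$. Since
\[
q^mw^{j-m}(i/n)^j(1-i/n)^{m-j}=(1-\eps_i)^j(1+\eps_i/w)^{m-j}\le\exp\big(\eps_i(m-qj)/w\big),
\]
we obtain
\begin{equation}\label{eq:term}
q^mw^{j-m}\pi(i)\le\exp\Big(\frac{\eps_i(m-qj)}w+\frac{j\big(4m-q(j-1)\big)}{2n}\Big).
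\end{equation}
If $j\ge m/16$, then $j\ge3$, so $q(j-1)\ge4m$ and $qj-m\ge w$. The exponent in~\eqref{eq:term} is then at most $-\eps$, proving (ii).

In general, the exponent is at most $\eps(m-qj)/w+2m(e-i)/n+2m^2/n$. By~\eqref{eq:growth}, $\PP(\bm I\le e-l)\le4^{-l}$, so $\E\exp(e-\bm I)\le4$. As $2m/n\le1$, Jensen's inequality gives $\E\exp(2m(e-\bm I)/n)\le4^{2m/n}\le\exp(3m/n)$, and (iii) follows.
\end{proof}

\section{Optimal codes over large alphabets}\label{sec:large}

\subsection{Attaining the Hamming bound}

\begin{proof}[Proof of \cref{thm:exact}(ii)]
Here $\eps\ge n^{-1/2}$. Let $m_1$ be the least integer $m\ge40$ with $K^{-m}\le\eps/100$. Then $m_1=O(\log n)$, so $m_1<m_0$ and $5m_1^2/n\le\eps/100$ for large $n$. By \cref{lem:profile}(i) and (ii), Paul can play as in \cref{lem:tracking} with $j_*=0$. The positions with $g\ge m/3$ are winning by \cref{lem:extremal}.

\begin{claim}\label{cl:end}
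Every position $X$ reached with $m=m_1$ and $g<m/3$ is nearly $m$-winning.
\end{claim}

\begin{poc}
It suffices to find an $m$-winning state $X'$ with $X_j\le X'_j$ for all $j\ge1$. By~\eqref{eq:close} and \cref{lem:profile}(iii), for $1\le j<m/8$ we have
\begin{equation}\label{eq:end}
X_j\le\Big(\exp\Big(\frac{\eps(m-qj)}w+\frac\eps{100}\Big)+\frac\eps{100}\Big)w^{m-2j}.
\end{equation}
If $m\le q/2$, the factor in front of $w^{m-2j}$ is at most $\exp(-0.49\eps)+\eps/100\le1$. In view of~\eqref{eq:dom}, we can take $X'=W^{m,g}$.

Now let $m>q/2$. By the minimality of $m_1$, we have $100K^{-m}\le\eps<100K^{1-m}$. As $|m-qj|/w\le m$, the factor in~\eqref{eq:end} is at most $1+\eps\phi(j)$, where
\[
\phi(j)=\frac{m-qj}w+\frac1{10}.
\]
Let $D_j=\lfloor\eps\phi(j)w^{m-2j}\rfloor$ for $1\le j<m/8$ and $D_j=0$ for $j\ge m/8$, and choose the integer $D_0$ so that $V_{m,0}(D)=0$. Then $X_j\le W^{m,g}_j+D_j$ for all $j\ge1$. By \cref{lem:extremal}, it remains to check~\eqref{eq:admissible} for $1\le k<m/8$.

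Let $\bm J=k+\Bin(m-2k,1/q)$. Since $w^{m-2j}\binom{m-2k}{j-k}w^{j-k}=q^{m-2k}\,\PP(\bm J=j)$,
\[
V_{m,k}(D)\le\eps q^{m-2k}\,\E\big[\phi(\bm J)\one[\bm J<m/8]\big].
\]
If $k\ge m/16$, then $\phi(\bm J)$ is always negative. If $k<m/16$, then
\[
\E\,\phi(\bm J)=\frac1{10}-\frac{(q-2)k}w\le-\frac12,\qquad|\phi(\bm J)|\le2m,\qquad\PP(\bm J\ge m/8)\le2^mq^{-m/16}\le\frac1{4m}.
\]
In either case $V_{m,k}(D)\le0$. In the other direction, for $1\le j<m/8$ we have $\eps w^{m-2j}\ge1$, and so $|D_j|\le3m\eps w^{m-2j}$. Therefore
\[
-V_{m,k}(D)\le3m\eps q^{m-2k}\le300mK^{1-m}80^m\,(w/40)^{m-2k}\le(w/40)^{m-2k}.\qedhere
\]
\end{poc}

Let $Y$, with parameters $(m,g)$ and $g<m/3$, be an outcome of Paul's question at $X$. As $L\le2m/3$, the bound~\eqref{eq:dom} gives
\[
\sum_{j\ge m/8}Y_j\binom mjw^j\le2^m\big(w^{2m/3}+w^{7m/8}\big)\le K^{-m}q^m.
\]
We bound $X_1$ and the other terms of~\eqref{eq:room} by~\eqref{eq:close}, and apply \cref{lem:room} with $\rho=5/(qw)$. This shows that the left side of~\eqref{eq:room} is at most
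\[
q^m\big(1-2^{-m-1}+3K^{-m}\big)\le q^m.
\]
By Claim~\ref{cl:end} and \cref{lem:pennies}(b), the state $P(m_0)$ is nearly $m_0$-winning. By \cref{lem:pennies}(a), it is $m_0$-winning.
\end{proof}

\subsection{Attaining the translation bound}

\begin{proof}[Proof of \cref{thm:main}]
Denote the given parameters by $\hat n$ and $\hat e$. Let $k\ge0$ be the least integer with $\hat e-k\le(\hat n-2k)/q$, and put $n=\hat n-2k$ and $e=\hat e-k$. Then $k\le\hat e$ and $n\ge\hat n-2\hat e\to\infty$. By~\eqref{eq:upper}, it suffices to show that for each fixed $\eta\in(0,1/2)$ and all large $n$,
\begin{equation}\label{eq:goal}
F_q(\hat n,\hat e)\ge(1-2\eta)\frac{q^n}{\vol_q(n,e)}.
\end{equation}
If $k>0$, then $e>n/q-1$ by the minimality of $k$. So in view of \cref{thm:exact}(ii), we may assume that $e>n/q-\sqrt n$, and hence $\eps=o(1)$. Let $M$ be the largest multiple of $q^{\lceil n/2\rceil}$ with $\mu\le1-\eta$. As $\vol_q(n,e)\le q^{n/3}$, we have $\mu\ge1-2\eta$.

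Subtract $k$ from all levels, and let $m$ denote the number of remaining rounds minus $2k$. The game now starts with $M$ chips of level $e$ and with $m=n$, and a chip is alive as long as its level is at least $-k$. Since $W^{m,g}_j=W^{m+2k,g}_{j+k}$, \cref{lem:extremal} shows that Paul wins once he reaches a position with
\begin{equation}\label{eq:target}
X_j\le W^{m,g}_j\qquad\text{for all }j\ge-k.
\end{equation}
Let $j_*=0$ if $k=0$, and $j_*=-\lfloor n/q\rfloor$ if $k>0$. Fix $m_1\ge40$ with $K^{-m_1}\le\eta/2$.

\begin{claim}\label{cl:critical}
For large $n$, conditions {\rm (C1)} and {\rm (C2)} hold, and $\theta_j(m_1)\le1-\eta/2$ for $j_*\le j\le m_1/8$.
\end{claim}

\begin{poc}
For $j\ge0$, all three statements follow from \cref{lem:profile}. It remains to treat $j<0$ when $k>0$, in which case $e=n/q+O(1)$. For all integers $r$ and $t\ge0$,
\begin{equation}\label{eq:G}
\vol_q(t,r)=q^tw^{2r-t}G_t(r),\qquad\text{where }\ G_t(r)=\sum_{l\ge0}w^{-2l}\,\PP\big(\Bin(t,1/q)=r-l\big).
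\end{equation}
It follows that $\theta_j(m)=\mu\,G_{n-m}(e-j)/G_n(e)$. By the local limit theorem for the binomial distribution,
\begin{equation}\label{eq:llt}
G_n(e)=\frac{1+o(1)}{(1-w^{-2})\sqrt{2\pi nw/q^2}}\qquad\text{and}\qquad\max_rG_t(r)\le\frac{1+o(1)}{(1-w^{-2})\sqrt{2\pi tw/q^2}}
\end{equation}
uniformly for $n/2\le t\le n$. Hence $\theta_j(m)\le(1-\eta+o(1))\sqrt{n/(n-m)}$ for all $j$ and all $m\le m_0$. This gives (C1) and the bound at $m=m_1$. Finally, if $j\le j_*$, then $e-j\ge2n/q-2$. By Chernoff's bound, $G_{n-m}(e-j)$ is then exponentially small in $n$, uniformly in $j$ and $m$. This gives (C2).
\end{poc}

So Paul can play as in \cref{lem:tracking}. If he stops with $g\ge m/3$, then~\eqref{eq:target} holds by that lemma. If he stops with $m=m_1$, it holds by~\eqref{eq:dom}, \eqref{eq:close} and Claim~\ref{cl:critical}. This proves~\eqref{eq:goal}.
\end{proof}

It remains to deduce the results of \cref{sec:applications}.

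\begin{proof}[Proof of Corollary~\ref{cor:powers}]
The condition is necessary by the Hamming bound. Conversely, suppose that it holds. Since $\vol_q(n,e)\le q^{n/3}$, we can apply \cref{thm:exact} with $M=q^{\max\{k,\lceil n/2\rceil\}}$. For the last statement, note that the least admissible $n$ is at least $k$, so that $n\ge n_2$ and $e\le c_2n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
At least $N$ questions are needed, by~\eqref{eq:upper} and because $2e$ questions cannot separate two objects. For $t\ge2r$, the bound~\eqref{eq:growth} gives
\[
\vol_q(t+1,r)=\vol_q(t,r)+w\vol_q(t,r-1)\le2\vol_q(t,r).
\]
Hence $B_q(N+1,e)\ge\frac q2B_q(N,e)\ge2M$. As $N-2e\ge\log_qM$, \cref{thm:main} yields $F_q(N+1,e)\ge M$ for large $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
We keep the notation from the proof of \cref{thm:main}. By~\eqref{eq:upper} and~\eqref{eq:goal}, $F_q(\hat n,\hat e)$ is asymptotic to $q^n/\vol_q(n,e)$. If $\hat e\le\hat n/q$, then $k=0$ and we are done. If $\hat e\ge\hat n/q$, then $e=n/q+O(1)$, and $d=\hat n-2\hat e=n-2e$ satisfies $n=qd/(q-2)+O(1)$. By~\eqref{eq:G} and~\eqref{eq:llt},
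\[
\frac{q^n}{\vol_q(n,e)}=\frac{w^d}{G_n(e)}=(1+o(1))\,\frac{q(q-2)}{w^2}\sqrt{\frac{2\pi dw}{q(q-2)}}\;w^d,
\]
which is the stated expression.
\end{proof}

\end{document}
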